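\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\X}{\tilde X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathrm D}
\newcommand{\Dqc}{\D_{\mathrm{qc}}}
\newcommand{\Db}{\D^b_{\mathrm{Coh}}}
\newcommand{\Dsg}{\D_{\mathrm{sg}}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
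\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Orlov's decomposition for weighted blowups beyond regular centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when Orlov's semi-orthogonal decomposition holds for a weighted blowup of an algebraic stack. In particular, the centre must be Koszul-regular up to a change in low weights. For centres with Gorenstein normal cone we prove a corrected decomposition, in which the correction comes from a graded singularity category.
\end{abstract}
\maketitle

\section{Introduction}
Weighted blowups are now a standard tool in resolution of singularities \cite{ATW,QR}. Their effect on derived categories is understood when the centre is regular. However, the centre that a resolution algorithm induces on the singular variety itself is usually not regular. This paper concerns arbitrary centres.

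Let $X$ be an algebraic stack, let $I_\bullet$ be a weighted centre on $X$, and put $Z=V(I_1)$. The weighted blowup $\X$ and its exceptional divisor $E$ sit in a square
\[\begin{tikzcd}
E \arrow[r,hook,"j"]\arrow[d,"p"'] & \X \arrow[d,"\pi"]\\
Z \arrow[r,hook,"i"] & X.
\end{tikzcd}\]
All functors will be derived. Set $\Phi_0=\pi^*$, and for $r<0$ set
\[\Phi_r\colon\Dqc(Z)\to\Dqc(\X),\qquad N\mapsto j_*(p^*N\otimes\cO_E(r)).\]
Suppose that $X$ is quasi-compact and that $I_\bullet$ is Koszul-regular, with fixed weights adding up to $w$. Li \cite[Theorem 1.1]{Li} proved that $\Phi_{1-w},\dots,\Phi_0$ then give a semi-orthogonal decomposition of $\Dqc(\X)$ and of $\Perf(\X)$. He obtained the coherent versions when $X$ is locally noetherian.

Our first result makes no assumption on $X$ or on the centre, and gives necessary and sufficient conditions for each part of this conclusion. Call two weighted centres $I_\bullet,J_\bullet$ \emph{equivalent} if, locally on $X$, we have $I_m=J_m$ for $m\gg0$. Put $I_m=\cO_X$ for $m\le0$.

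\begin{theorem}\label{thm-main}
Let $I_\bullet$ be any weighted centre on any algebraic stack $X$, and let $w\geq1$.
\begin{enumerate}
\item The functors $\Phi_{1-w},\dots,\Phi_0$ are fully faithful with semi-orthogonal images if and only if
\begin{equation}\label{star}\tag{$*_w$}
I_m\xrightarrow{\ \sim\ }\pi_*\cO_{\X}(m)\quad\text{for }-w<m\le\min(1,w-1).
\end{equation}
In that case
\[\Dqc(\X)=\langle\sR_w,\im\Phi_{1-w},\dots,\im\Phi_{-1},\im\Phi_0\rangle,\]
where $\sR_w=\{F:\pi_*(F(m))=0\text{ for }0\le m<w\}$.
\item Assume \eqref{star}. Then $\sR_w=0$ if and only if $I_\bullet$ is equivalent to a Koszul-regular centre of total weight $w$. Every Koszul-regular centre of total weight $w$ satisfies \eqref{star}.
\item If \eqref{star} holds and $\sR_w=0$, the decomposition restricts to perfect complexes, to pseudo-coherent complexes, and to locally bounded pseudo-coherent complexes.
\end{enumerate}
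\end{theorem}

This contains Li's theorem, and (iii) settles the non-noetherian pseudo-coherent case left open in \cite[\S2.2]{Li}. The main point is the necessity in (ii). For ordinary blowups it reads as follows.

\begin{corollary}\label{cor-ordinary}
Let $I\subseteq\cO_X$ be a quasi-coherent ideal of finite type and let $I_m=I^m$. The functors $\Phi_{1-w},\dots,\Phi_0$ are fully faithful and give a semi-orthogonal decomposition of $\Dqc(\X)$ if and only if $Z\hookrightarrow X$ is Koszul-regular of codimension $w$.
\end{corollary}

The difficulty is that a decomposition gives no direct control of the higher cohomology of $\cO_E(m)$ for $m>0$. We do not know in advance that $p$ is flat, and Kodaira vanishing is unavailable in positive characteristic. We deduce the vanishing from the Hopf algebra structure on the Koszul dual of the derived section ring of a fibre of $p$ (Proposition \ref{prop-regular}).

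\begin{example}
Passing to an equivalent centre cannot be avoided. On $\Spec k[x,y]$ let $J_\bullet=(x,1)+(y,2)$, and obtain $I_\bullet$ by replacing $J_2=(x^2,y)$ with $(x,y)^2$. Then $I_\bullet$ is not regular, but $(*_3)$ holds and $\sR_3=0$.
\end{example}

So for singular centres the formula needs a correction. Our second result supplies it when the weighted normal cone $C\to Z$ is Gorenstein. The role of the total weight is taken by the Gorenstein parameter (Definition \ref{def-gor}), which can be any integer. Let $\fX$ be the quotient by $\mathbb G_m$ of the deformation to the weighted normal cone. It contains $\fC=[C/\mathbb G_m]$ as a divisor with complement $X$. Write $\iota\colon\fC\to\fX$ and $\gamma\colon\fC\to Z$ for the natural maps, and form the Verdier quotients
\[\Dsg(\fC/Z)=\Db(\fC)/\langle\gamma^*N(m)\rangle,\qquad
\sN=\Db(\fX)/\langle\iota_*\gamma^*N(m)\rangle,\]
where $N\in\Db(Z)$ and $m\in\mathbb Z$ vary. If $Z$ is a regular scheme, the first is the usual graded singularity category $\Dsg(\fC)=\Db(\fC)/\Perf(\fC)$ of $C$.

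\begin{theorem}\label{thm-gor}
Let $X$ be a noetherian algebraic stack and let $I_\bullet$ be a weighted centre whose normal cone is Gorenstein of parameter $w\in\mathbb Z$.
\begin{enumerate}
\item If $w\ge1$, then $\Phi_{1-w},\dots,\Phi_{-1}$ embed $\Db(Z)$ in $\Db(\X)$, and
\[\Db(\X)=\langle\im\Phi_{1-w},\dots,\im\Phi_{-1},\sN\rangle.\]
\item If $w\le1$, then
\[\sN=\langle\Db(\X),\underbrace{\Db(Z),\dots,\Db(Z)}_{1-w}\rangle.\]
\item Restriction to $X$ identifies $\Db(X)$ with the quotient of $\sN$ by the thick subcategory generated by the image of $\iota_*\colon\Dsg(\fC/Z)\to\sN$.
\item Suppose that $w\geq1$, that $X$ is a scheme and that $Z$ is regular. Then \eqref{star} holds and $\sR_w$ is compactly generated. Its compact objects form the idempotent completion of the kernel of $\Dsg(\fX)\to\Dsg(\X)$.
\end{enumerate}
\end{theorem}

For a Koszul-regular centre, comparing (i) with Theorem \ref{thm-main} gives $\sN\simeq\Db(X)$. Outside the Gorenstein case we do not identify $\sR_w$ with a singularity category.

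\begin{example}
Take a regular weighted centre of total weight $d$ on a smooth variety, with $Z$ smooth and connected. Let $X=V(g)$ be a hypersurface of weighted order $e\geq1$ along $Z$. The induced centre on $X$ has normal cone locally $\Spec\cO_Z[x]/(\operatorname{in}g)$, so Theorem \ref{thm-gor} applies to the proper transform of $X$, with $w=d-e$. The order of $g$ is allowed to jump at points of $Z$. For the cusp $x^2=y^3$ with weights $(3,2)$ we get $w=-1$. For $x^2+y^3+z^5=0$ with weights $(15,10,6)$ we get $w=1$, and so $\Db(\X)\simeq\sN$.
\end{example}

\subsection{Related Results}
The decomposition for smooth centres is due to Orlov \cite{Or92}. Bergh and Schn\"urer \cite{BS} treat Koszul-regular blowups and root stacks of algebraic stacks, and Li \cite{Li} the weighted case. The sufficiency in Theorem \ref{thm-main}(ii) is Li's argument. Khan \cite{Kh} treats derived unweighted blowups in quasi-smooth centres, and Jiang and Leung \cite{JL} certain Cohen--Macaulay centres of codimension two. The K-theory of smooth weighted blowups is computed in \cite{ACLP}.

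We know of no earlier converse to the blowup formula. The closest result is Vial's characterisation of $\mathbb P^n$, among smooth $n$-folds in characteristic zero, by a full exceptional collection of $n+1$ line bundles \cite[Theorem 1.2]{Vi}. The connective case of Proposition \ref{prop-regular} is a form of the Auslander--Buchsbaum--Serre theorem; compare \cite{Jo}.

Theorem \ref{thm-gor} is a filtered version of Orlov's theorem on graded Gorenstein rings \cite{Or09} (see \cite{BuS} for more general bases), and its proof follows his strategy. We use windows in the sense of \cite{HL,BFK}. The truncation arguments for Rees algebras in Lemma \ref{lem-windows}(i) and (ii) are close to those of Kaledin and Kuznetsov \cite{KK} and Yeung \cite{Ye}. When $\X$ is smooth and $w\geq1$, the category $\sN$ is of the type constructed by Kuznetsov \cite{Ku}, and localisation statements like (iii) appear in \cite{Ef,KS}. Crossley \cite{Cr} treats examples of hypersurface singularities by compactifying Landau--Ginzburg models.

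\section{Preliminaries}
\subsection{Weighted Blowups and Graded Modules}
We follow \cite{QR,Li}. A \emph{weighted centre} is a chain of quasi-coherent ideals $\cO_X=I_0\supseteq I_1\supseteq\cdots$ such that $I_aI_b\subseteq I_{a+b}$ and the algebra $\bigoplus_{m\ge0}I_m$ is locally finitely generated. Put
\[A=\bigoplus_{m\in\mathbb Z}I_mt^m,\qquad s=t^{-1},\qquad G=A/sA=\bigoplus_{m\geq0}I_m/I_{m+1}.\]
We call this grading the \emph{weight}, and set $M(r)_m=M_{r+m}$. Then $\fX=[\Spec_XA/\mathbb G_m]$ and $C=\Spec_ZG$. The blowup is the open substack $u\colon\X\hookrightarrow\fX$ complementary to $V(A_+)=[\Spec\cO_Z[s]/\mathbb G_m]$, and $E=\X\cap\fC$. The map $\pi$ is proper \cite[Proposition 1.6.1]{QR}, and $\X\setminus E=X\setminus Z$. Equivalent centres have the same $\X$, $\cO(1)$ and $s$.

We write $\sum(f_\ell,d_\ell)$ for the smallest centre containing $f_\ell$ in weight $d_\ell\geq1$. A centre is \emph{Koszul-regular of total weight $w$} if, smooth-locally around each point of $Z$, it has this form with $(f_\ell)$ a Koszul-regular sequence and $\sum d_\ell=w$.

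All the morphisms above are concentrated. Their pushforwards therefore commute with coproducts and flat base change, and satisfy the projection formula \cite[Theorem 2.6, Corollary 4.12]{HR}. Since $E$ is the Cartier divisor of $s\in H^0(\cO(-1))$, the right adjoint $j^!$ of $j_*$ satisfies
\begin{equation}\label{eq-cartier}
j^!F=j^*F(-1)[-1],\qquad j_*j^!F=\fib\bigl(s\colon F\to F(-1)\bigr).
\end{equation}
Both $j_*$ and $j^!$ preserve perfect, pseudo-coherent and bounded complexes. The same holds for $\iota$.

When $X=\Spec R$ we write $Z=\Spec\bar R$, and fix homogeneous generators $y_1,\dots,y_\nu$ of positive weight of the $R$-algebra $\bigoplus_{m\geq0}I_m$. Let $|y|$ be the sum of their weights. In this case $\Dqc(\fX)$ is the derived category of graded $A$-modules \cite[Theorem 1.2]{HNR}. There is a triangle
\[\Gamma_+M\to M\to u_*u^*M,\]
where $\Gamma_+$ is local cohomology along $V(A_+)$. The last term is the \v Cech complex of $M$ with respect to $y$, and its part of weight $m$ is $R\Gamma(\X,u^*M(m))$. Since $u_*$ is conservative, the $\cO(m)$ are compact generators of $\Dqc(\X)$. The compact objects are the perfect complexes \cite[Lemma 4.4]{HR}. The same applies to $E$.

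If $R$ is noetherian and $M\in\Db(\fX)$, Serre's finiteness and vanishing theorems say that $(\Gamma_+M)_m$ is bounded and coherent for all $m$, and is zero for $m\gg0$.

\begin{definition}\label{def-gor}
Let $X$ be noetherian. The normal cone is \emph{Gorenstein of parameter $w$} if, smooth-locally on $X$, the ring $G$ is perfect over the polynomial ring $Q=\bar R[y]$, and $\RHom_Q(G,Q(-|y|))$ is isomorphic to a shift of $G(-w)$ as a complex of graded $G$-modules.
\end{definition}

In other words, $C\to Z$ has finite Tor-dimension, and its relative dualising complex is invertible and generated in weight $w$. This holds, with $w$ locally constant on $Z$, if $Z$ is regular and $C$ is Gorenstein, or if $C\to Z$ is flat with Gorenstein fibres. If $G$ is cut out of $Q$ by a regular sequence of weights $e_1,\dots,e_c$, then $w=|y|-\sum e_\ell$.

\subsection{Triangulated Categories and Descent}
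We write $\sT=\langle\sT_1,\dots,\sT_n\rangle$ if the $\sT_a$ generate $\sT$ as a triangulated category and $\Hom(\sT_b,\sT_a)=0$ for $a<b$. We write $\thick(-)$ for the closure under shifts, cones and summands.

\begin{lemma}[{\cite[Theorem 2.1, Lemma 2.2]{Ne}}]\label{lem-neeman}
Let $\sT$ be compactly generated and let $\mathsf S$ be the localising subcategory generated by a set $\Omega$ of compact objects. Then $\mathsf S^c=\thick(\Omega)$, the category $\Omega^\perp\simeq\sT/\mathsf S$ is compactly generated, and $(\sT/\mathsf S)^c$ is the idempotent completion of $\sT^c/\mathsf S^c$. In particular $\sT^c=\thick(\Omega)$ if $\Omega^\perp=0$.
\end{lemma}

We need the following form of descent for decompositions; compare \cite{BS,AE}. By a \emph{local category} we mean a full triangulated subcategory of $\Dqc(Y)$, for an algebraic stack $Y$ over $X$, defined by a condition that is smooth-local on $X$.

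\begin{lemma}\label{lem-descent}
Consider a functor between local categories which is composed of pullbacks, concentrated pushforwards and twists. If it is fully faithful, or an equivalence, over all sufficiently small affine schemes smooth over $X$, then it is so over $X$, and its essential image is local. A decomposition $\sT=\langle\sT_1,\sT_2\rangle$ of local categories may be checked in the same way.
\end{lemma}
\begin{proof}
By smooth descent, the stable $\infty$-category underlying a local category is the limit of its values on these affine schemes. Mapping spectra are then limits as well. This proves the claims about functors, and also semi-orthogonality. Given semi-orthogonality, $\sT=\langle\sT_1,\sT_2\rangle$ holds exactly when taking the middle term is an equivalence from the $\infty$-category of fibre sequences $F_2\to F\to F_1$, with $F_a\in\sT_a$, to $\sT$. This too passes to limits.
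\end{proof}

\section{Cohomology computations}
We first translate semi-orthogonality into a statement about line bundles.

\begin{proposition}\label{prop-semiorth}
Theorem \ref{thm-main}(i) holds. For $w\ge2$, condition \eqref{star} is equivalent to
\begin{equation}\label{eq-onE}
\pi_*\cO_{\X}=\cO_X,\qquad p_*\cO_E=\cO_Z,\qquad p_*\cO_E(m)=0\ \text{ for }-w<m<0.
\end{equation}
\end{proposition}
\begin{proof}
The triangle $I_{m+1}\to I_m\to G_m$ maps to $\pi_*\cO(m+1)\to\pi_*\cO(m)\to i_*p_*\cO_E(m)$, which gives the second claim.

The right adjoints of the $\Phi_r$ are $\Psi_0=\pi_*$ and $\Psi_rF=p_*j^!(F(-r))$ for $r<0$. By \eqref{eq-cartier} and the projection formula, for $r<0$ we have
\begin{align}
i_*\Psi_rF&=\fib\bigl(\pi_*(F(-r))\to\pi_*(F(-r-1))\bigr),\label{eq-psi}\\
\pi_*\bigl((\Phi_rN)(m)\bigr)&=i_*\bigl(N\otimes p_*\cO_E(r+m)\bigr).\label{eq-phi}
\end{align}
As $i_*$ is conservative, \eqref{eq-psi} shows that $F$ is right orthogonal to the images of $\Phi_r,\dots,\Phi_0$ exactly when $\pi_*(F(m))=0$ for $0\le m\le-r$. So $\sR_w$ is the right orthogonal of all $w$ images. By \eqref{eq-phi}, the images are semi-orthogonal exactly when $p_*\cO_E(m)=0$ for $-w<m<0$.

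The functor $\Phi_0$ is fully faithful exactly when $\pi_*\cO=\cO$. If $p_*\cO_E(-1)=0$, then \eqref{eq-psi} and \eqref{eq-phi} identify $i_*$ of the unit $N\to\Psi_r\Phi_rN$ with $i_*$ of the natural map $N\to N\otimes p_*\cO_E$. So in that case $\Phi_r$ is fully faithful exactly when $p_*\cO_E=\cO_Z$. This proves the criterion. To decompose an object, take cones of the counits of $\Phi_0,\Phi_{-1},\dots,\Phi_{1-w}$ in turn.
\end{proof}

The next lemma is contained in \cite[\S\S3--4]{Li}.

\begin{lemma}\label{lem-koszul}
Let $X=\Spec R$ and $I_\bullet=\sum(f_\ell,d_\ell)$, with $(f_\ell)$ Koszul-regular and $\sum d_\ell=w$. Then $I_m=R\Gamma(\X,\cO(m))$ for all $m>-w$, and every $\cO(m)$ lies in $\thick(\cO(1-w),\dots,\cO)$. Moreover $\pi$ has finite Tor-dimension and $p$ is flat.
\end{lemma}
\begin{proof}
We have $A=R[x,s]/(f_\ell-x_\ell s^{d_\ell})$, with $x_\ell$ of weight $d_\ell$ \cite[Proposition 5.2.2]{QR}, and the relations form a Koszul-regular sequence \cite[\S3]{Li}. Thus $G=\bar R[x]$, and $A$ has a finite resolution by free $R[x,s]$-modules generated in weight $0$. This gives the last sentence. The local cohomology of $R[x,s]$ along $(x)$ lives in weights $\le-w$, hence so does $\Gamma_+A$.

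The Koszul complex of $x$ is exact on $\X$. Its end terms are $\cO(-w)$ and $\cO$, and its other terms are sums of $\cO(-m)$ with $0<m<w$. Twisting it repeatedly gives the remaining claim.
\end{proof}

We now prove the regularity criterion behind the converse. The algebra in it may a priori have cohomology in both positive and negative degrees.

\begin{proposition}\label{prop-regular}
Let $k$ be a field and let $B=\bigoplus_{m\ge0}B_m$ be a weight-graded $\mathbb E_\infty$-algebra over $k$ with $B_0=k$. Suppose that
\begin{enumerate}
\item $H^*(B)$ is a finite module over a finitely generated graded subalgebra of $H^0(B)$, and
\item $T=H_*(k\otimes_Bk)$ is finite-dimensional.
\end{enumerate}
Then $B$ is concentrated in degree $0$ and is a polynomial ring on finitely many homogeneous generators.
\end{proposition}
\begin{proof}
By (i), $B$ is cohomologically bounded and each $H^*(B_m)$ is finite-dimensional. We use two standard facts. First, the coproduct
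\[k\otimes_BB\otimes_Bk\to k\otimes_Bk\otimes_Bk=(k\otimes_Bk)\otimes_k(k\otimes_Bk)\]
is a map of $\mathbb E_\infty$-algebras, so $T$ is a bigraded Hopf algebra, connected for the weight. Second, represent the associative algebra underlying $B$ by a dg algebra with $B_0=k$, and let $\Lambda=\bigoplus_{m\geq0}\Lambda_m$ be the weightwise dual of its reduced bar construction. Then $\Lambda$ is a dg algebra with $\Lambda_0=k$, its cohomology algebra is the dual Hopf algebra $T^*$, and bar--cobar duality (see \cite[\S2]{LPWZ}) gives
\begin{equation}\label{eq-double}
H^n(k\otimes_\Lambda k)_m\cong H^{-n}(B_m)^*.
\end{equation}
If $T=k$ then $B=k$, so assume $T\neq k$.

\emph{Step 1: $H^n(B)=0$ for $n>0$.} Let $\mu$ be the least value of $n/m$ over the pairs with $m>0$ and $H^n(\Lambda_m)\ne0$. Put
\[L=\bigoplus_{m\geq0,\ \mu m\in\mathbb Z}H^{\mu m}(\Lambda_m)\neq k.\]
This is a subalgebra of $T^*$. By minimality of $\mu$ it is also closed under the coproduct. A connected graded Hopf algebra over a field is free over any Hopf subalgebra \cite[Theorem 4.4]{MM}. We apply this with the grading $n+2cm$ for $c\gg0$, which is positive and gives the same signs. So $T^*$ is a finite free right $L$-module, and we may choose a bihomogeneous basis.

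The canonical truncations form a dg subalgebra $\Lambda'=\bigoplus_m\tau^{\le\lfloor\mu m\rfloor}\Lambda_m$ of $\Lambda$, with cohomology $L$. A product of two bihomogeneous elements of $\Lambda'$ lies on the line $n=\mu m$ only if both factors do. Hence the projection $\Lambda'\to L$ is a quasi-isomorphism of dg algebras.

By freeness, the left $\Lambda$-module $V=\Lambda\otimes_{\Lambda'}k$ has finite-dimensional cohomology. Filtering by weight shows that $V$ is a finite extension of shifts and twists of $k$. By \eqref{eq-double} and the boundedness of $B$, the complex
\[k\otimes_\Lambda V\simeq k\otimes_{\Lambda'}k\simeq k\otimes_Lk\]
is therefore bounded.

On the other hand, $\Tor^L_r(k,k)\ne0$ for every $r\geq0$. Indeed, $L\ne k$ is finite-dimensional and connected, so the last map in a finite minimal free resolution of $k$ would kill the top weight part of $L$, and could not be injective. A class of weight $m$ in $\Tor_r^L(k,k)$ contributes to $k\otimes_Lk$ in cohomological degree $\mu m-r$. If $\mu\le0$, these degrees are unbounded below. So $\mu>0$.

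It follows that $H^n(\Lambda_m)=0$ for $m>0$ and $n\le0$. The bar construction of $\Lambda$ then has no cohomology in negative degrees, and \eqref{eq-double} completes Step 1.

\emph{Step 2.} We now use homological degrees. Let $x_1,\dots,x_r$ be minimal homogeneous generators of the algebra $H_0(B)$. Since $B$ is connective, $T_0=k$ and $\dim T_1=r$. The elements of $T_1$ are primitive. The product of a basis of $T_1$ is nonzero, because the component in $T_1^{\otimes r}$ of its iterated coproduct is the antisymmetrisation of that basis. So the top degree $h$ of $T$ satisfies $h\ge r$.

Let $M\neq0$ be a finite-dimensional graded $H_0(B)$-module, viewed as a $B$-module. It is an extension of twists of $k$, so $H_n(M\otimes_Bk)=0$ for $n>h$. Hence $H_h(-\otimes_Bk)$ is left exact on such modules. Since $M$ contains a twist of $k$, we get $H_h(M\otimes_Bk)\ne0$.

Let $K_0=B$, and let $K_\ell$ be the cone of multiplication by $x_\ell$ on $K_{\ell-1}$. By (i), $K_r$ has finite-dimensional homology. Let $\sigma\geq0$ be its top degree. The previous paragraph, applied to the truncations of $K_r$, gives
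\[0\neq H_h(H_\sigma(K_r)\otimes_Bk)\hookrightarrow H_{\sigma+h}(K_r\otimes_Bk).\]
But $K_r\otimes_Bk$ lives in degrees $0,\dots,r$. Thus $\sigma+h\le r\le h$, and $\sigma=0$.

Suppose $K_\ell$ is concentrated in degree $0$. Then $x_\ell$ is injective on $H_0(K_{\ell-1})$ and surjective on $H_n(K_{\ell-1})$ for $n>0$. The latter groups vanish, since their weights are bounded below. By descending induction, $B$ is an ordinary ring and its generators $x_1,\dots,x_r$ form a regular sequence. So $B=k[x_1,\dots,x_r]$.
\end{proof}

\section{Affine Case}
Throughout this section $X=\Spec R$.

\subsection{Fullness and Regularity}
\begin{proposition}\label{prop-converse}
Suppose that \eqref{star} holds and $\sR_w=0$. Then the ideals $H^0(\X,\cO(m))\subseteq R$, $m\ge0$, form a Koszul-regular centre of total weight $w$ which is equivalent to $I_\bullet$.
\end{proposition}
\begin{proof}
Consider the derived section rings
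\[J=\bigoplus_{m\ge0}R\Gamma(\X,\cO(m)),\qquad B=\bigoplus_{m\ge0}R\Gamma(E,\cO_E(m)).\]
They are weight-graded $\mathbb E_\infty$-algebras over $R[y]$ and $\bar R[y]$ respectively, and there are triangles $J_{m+1}\to J_m\to B_m$. Multiplication by $s^m$ embeds $H^0(J_m)$ in $J_0=R$, as an ideal containing $I_m$.

\emph{Step 1: finiteness.} By Lemma \ref{lem-neeman},
\begin{equation}\label{eq-thick}
\cO(m)\in\thick(\cO(1-w),\dots,\cO)\quad\text{for all }m.
\end{equation}
This holds on $\X$, and by restriction on $E$. By \eqref{star}, each $J_m$ is perfect over $R$.

The complex $J\otimes_{R[y]}R=\Kos(y;J)$ is perfect over $R$ in each weight. It vanishes in weights $\geq|y|$, because the Koszul complex of $y$ is exact on $\X$. We claim that $J$ is therefore perfect over $R[y]$. If a graded complex $M$ over $R[y]$ vanishes in weights $<m$, then $M_m=(M\otimes_{R[y]}R)_m$. Passing to the cone of $M_m\otimes_RR[y](-m)\to M$ kills weight $m$, and leaves the other weights of $M\otimes_{R[y]}R$ unchanged. Starting from $J$, we reach $0$ after $|y|$ such steps, which proves the claim. If $w\geq2$, the same argument with \eqref{eq-onE} shows that $B$ is perfect over $\bar R[y]$.

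The modules $H^n(J)$ for $n>0$, and $H^0(J)/\bigoplus_{m\geq0}I_m$, vanish after inverting any $y_\ell$. So whichever of them is finitely generated over $R[y]$ vanishes in large weights. The top cohomology of a perfect complex is finitely generated. In particular, once we know that $J$ is concentrated in degree $0$, it follows that $J_\bullet$ is a weighted centre equivalent to $I_\bullet$.

\emph{Step 2: the case $w=1$.} Here $\pi^*$ is a monoidal equivalence. So $J_1$ is an invertible complex with $\pi^*J_1=\cO(1)$, and $J_m=J_1^{\otimes m}$. The map $\pi$ is surjective, as it is closed and $\pi_*\cO=\cO$. Hence $J_1$ is a line bundle in degree $0$. It is thus an invertible ideal and $J_m=J_1^m$, as required. From now on $w\ge2$.

\emph{Step 3: the fibres of $B$ are polynomial rings.} Consider the exact functor $F\mapsto\bigoplus_{m\ge0}R\Gamma(E,F(m))$ to graded $B$-modules. By \eqref{eq-onE}, it sends $\cO_E(-m)$ to $B(-m)$ for $0\le m<w$. It sends $\cO_E(1)$ to $B_+(1)$, where $B_+$ is the fibre of $B\to B_0=\bar R$. So \eqref{eq-thick} gives
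\begin{equation}\label{eq-cells}
\bar R\in\thick(B,B(-1),\dots,B(-w)).
\end{equation}
Let $z\in Z$ have residue field $k$. The algebra $B_z=B\otimes_{\bar R}k$ satisfies hypothesis (i) of Proposition \ref{prop-regular} by Step 1, and hypothesis (ii) by \eqref{eq-cells}. Hence it is a polynomial ring. Each $B_m$ is now a perfect complex all of whose derived fibres lie in degree $0$, so it is a finite projective $\bar R$-module.

\emph{Step 4: $J$ is concentrated in degree $0$.} Suppose the top cohomology of $J$ is in degree $n>0$. By Step 1, $H^n(J_m)=0$ for $m\gg0$. By Step 3, $H^n(J_{m+1})\to H^n(J_m)$ is surjective for all $m\geq0$. So $H^n(J)=0$, a contradiction. Thus the $J_m$ are ideals and $J_m/J_{m+1}=B_m$.

\emph{Step 5: local equations.} Fix $z\in Z$. Choose $f_\ell\in J_{d_\ell}$ whose images are polynomial generators of $B_z$, and put $d=\sum d_\ell$. Write $x_\ell$ for $f_\ell$ viewed as a section of $\cO(d_\ell)$. At each point of $\pi^{-1}(z)\subseteq E$, evaluation of sections factors through $B_z$ and is nonzero on one of the $y$'s. It is therefore nonzero on some $x_\ell$. Since $\pi$ is closed, we may shrink $X$ around $z$ so that the $x_\ell$ have no common zero on $\X$.

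Extend $J_\bullet$ by $J_m=R$ for $m<0$, and let $K=\Kos(x;\bigoplus_{m\in\mathbb Z}J_m)$. Its part of weight $0$ is $K_0=\Kos(f;R)$, and there are triangles
\[K_{m+1}\xrightarrow{\ s\ }K_m\to\Kos(x;B)_m.\]
For $m\ge d$, the complex $K_m$ computes the cohomology of an exact complex on $\X$, so it is acyclic. For $0<m<d$, the complex $\Kos(x;B)_m$ is perfect over $\bar R$ and its fibre at $z$ is acyclic. Shrinking $X$ again, we make these finitely many complexes acyclic. By descending induction, $K_m$ is acyclic for all $m\ge1$, and $K_0\simeq\Kos(x;B)_0=\bar R$.

The last statement says that $(f_\ell)$ is Koszul-regular. The vanishing of $H_0(K_m)$ says that $J_m=\sum f_\ell J_{m-d_\ell}$ for all $m\ge1$. By induction on $m$, we get $J_\bullet=\sum(f_\ell,d_\ell)$.

Finally, $k\otimes_{B_z}k$ has top weight $d$, so $d\le w$ by \eqref{eq-cells}. The Koszul complex of $x$ puts $\cO_E$ in $\thick(\cO_E(-1),\dots,\cO_E(-d))$. If $d<w$, then \eqref{eq-onE} gives $\bar R=0$, which is absurd. So $d=w$.
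\end{proof}

\begin{lemma}\label{lem-pc}
In the situation of Lemma \ref{lem-koszul}, the functors $\pi_*$ and $p_*$ preserve perfect, pseudo-coherent and bounded complexes.
\end{lemma}
\begin{proof}
Both have finite cohomological dimension. By Lemma \ref{lem-koszul}, $\pi_*$ sends each of $\cO(1-w),\dots,\cO$ to $R$, and $p_*$ sends their restrictions to $\bar R$ or $0$. So both preserve perfect complexes, by Lemmas \ref{lem-neeman} and \ref{lem-koszul}.

Let $F$ be pseudo-coherent on $\X$, with top cohomology in degree $b$. The sheaf $H^b(F)=u^*H^b(u_*F)$ is of finite type, so it is generated by finitely many homogeneous elements of $H^b(u_*F)$. These give a map $\bigoplus_\ell\cO(m_\ell)[-b]\to F$ whose cone is pseudo-coherent and lives in degrees $<b$. Iterating, we find for every $n$ a perfect $P$ and a map $P\to F$ whose cone lives in degrees $\le-n$. Applying $\pi_*$ shows that $\pi_*F$ has such approximations too, so it is pseudo-coherent. The same argument works for $p$.
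\end{proof}

\subsection{Gorenstein Normal Cones}
Now let $R$ be noetherian, and suppose that the conditions of Definition \ref{def-gor} hold over $R$. For $M\in\Dqc(\fX)$ put $\gr_mM=(\iota^*M)_m\in\Dqc(Z)$. As a complex of $R$-modules, this is the cone of $s\colon M_{m+1}\to M_m$. For $N\in\Dqc(Z)$ put
\[P_mN=G(-m)\otimes_{\bar R}N=\iota_*\gamma^*N(-m),\qquad S_mN=\bar R[s](-m)\otimes_{\bar R}N.\]
These graded complexes of $A$-modules live in weights $\ge m$ and $\le m$ respectively. Both functors preserve $\Db$, because $G$ has finite Tor-dimension over $\bar R$. Their images will always mean the images of $\Db(Z)$. Define
\begin{align*}
\D_{\ge m}&=\{M\in\Dqc(\fX):\gr_nM=0\text{ for }n<m\},\\
\D^b_{\geq m}&=\D_{\geq m}\cap\Db(\fX),\\
\sW_a&=\{M\in\D^b_{\ge0}:(\Gamma_+M)_n=0\text{ for }n>a\}.
\end{align*}

The localising subcategory generated by the $A(-n)$ with $n\ge m$ lies in $\D_{\ge m}$. Let $\tau_m$ be the right adjoint of its inclusion. The counit $\tau_mM\to M$ is an isomorphism in weights $\ge m$. If $M\in\D_{\ge m}$, it is then an isomorphism in all weights, so this subcategory is all of $\D_{\geq m}$. Consequently
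\begin{equation}\label{eq-orth}
\RHom(M,M')=0\quad\text{if }M\in\D_{\ge m}\text{ and }M'_n=0\text{ for all }n\ge m.
\end{equation}

\begin{lemma}\label{lem-adjoints}
The functor $P_m$ is fully faithful and takes values in $\D_{\ge m-1}$. Its right adjoint is $\gr_{m-1}[-1]$, and its left adjoint is a shift of $\gr_{m-w}\Gamma_+$. Moreover $\Gamma_+P_mN$ lives in weights $\le m-w$.
\end{lemma}
\begin{proof}
The formula for the right adjoint follows from \eqref{eq-cartier} for $\iota$. Since $P_mN$ lives in weights $\geq m$ and has $N$ in weight $m$, it lies in $\D_{\geq m-1}$ and the unit is an isomorphism.

Write $(-)^\vee$ for the graded derived dual over $\bar R$. We have $\Gamma_+Q=Q^\vee(|y|)[-\nu]$. As $G$ is perfect over $Q$, Definition \ref{def-gor} gives
\[\Gamma_+G=\RHom_Q(\RHom_Q(G,Q),\Gamma_+Q)\cong G^\vee(w)[e]\]
for some $e$. Each $G_n$ is perfect over $\bar R$. So for $K=G(-m)\otimes_{\bar R} N$ we get
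\begin{equation}\label{eq-coinduced}
\Gamma_+K\cong\RHom_{\bar R}(G,N)(w-m)[e],
\end{equation}
with graded $\RHom$, naturally in $N$. This lives in weights $\le m-w$.

The weights of $K$ are bounded below, so $\RHom_G(G[y_\ell^{-1}](n),K)=0$ for all $\ell$ and $n$: in each weight it is the limit of an eventually zero tower. Hence there are no maps to $K$ from a complex on which some $y_\ell$ is invertible, and so none from a \v Cech complex. Using this and then \eqref{eq-coinduced}, we find
\begin{align*}
\Hom_A(M,P_mN)&=\Hom_G(\iota^*M,K)=\Hom_G(\Gamma_+\iota^*M,K)\\
&=\Hom_G(\Gamma_+\iota^*M,\Gamma_+K)=\Hom_{\bar R}(\gr_{m-w}\Gamma_+M,N[e]).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-windows}
The following hold.
\begin{enumerate}
\item The functor $u^*\colon\sW_{-1}\to\Db(\X)$ is an equivalence.
\item For $a\ge0$, the functor $S_a$ is fully faithful and $\sW_a=\langle\sW_{a-1},\im S_a\rangle$.
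\item For $a>-w$, we have $\sW_a=\langle\im P_{a+w},\sW_{a-1}\rangle$.
\item For all $m$, we have $\D^b_{\ge m-1}=\langle\D^b_{\ge m},\im P_m\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $M,M'\in\sW_{-1}$ we have $\RHom(M,\Gamma_+M')=0$ by \eqref{eq-orth}, so $u^*$ is fully faithful. It remains to reach every coherent sheaf $F$. Write $F=u^*M$ with $M$ a finite graded module, and put $M'=\tau_0u_*F$. Each $M'_n$ is bounded and coherent, $M'_n=M_n$ for $n\gg0$, and $s\colon M'_{n+1}\to M'_n$ is invertible for $n<0$. So $M'\in\D^b_{\geq0}$. The cone $K$ of $M'\to u_*F$ lives in negative weights, hence is supported on $V(A_+)$. Therefore $u^*M'=F$ and $\Gamma_+M'=K[-1]$, and $M'\in\sW_{-1}$.

(ii) Let $\sT_a$ consist of the objects of $\D_{\ge a}$ which live in weights $\le a$. The functor $S_a$ takes values in $\sT_a$. The fibre of $A(-a)\to S_a\bar R$ lies in $\D_{\ge a+1}$, so \eqref{eq-orth} gives $\RHom(S_a\bar R,K)=K_a$ for $K\in\sT_a$. Thus $S_a\bar R$ is a compact generator of $\sT_a$ with derived endomorphism ring $\bar R$, and $S_a\colon\Dqc(Z)\to\sT_a$ is an equivalence.

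Objects of $\sT_a$ are supported on $V(A_+)$. So $\im S_a\subseteq\sW_a$, and for $M\in\sW_{a-1}$ we have $\RHom(S_aN,M)=\RHom(S_aN,\Gamma_+M)=0$ by \eqref{eq-orth}. Now let $M\in\sW_a$. Then $\tau_a\Gamma_+M\in\sT_a$, so it is of the form $S_aN$. Here $N$ is bounded and coherent, since $(\Gamma_+M)_a$ is. The cone of $S_aN\to M$ lies in $\sW_{a-1}$.

(iii) Since $a+w\geq1$, Lemma \ref{lem-adjoints} gives $\im P_{a+w}\subseteq\sW_a$. For $M\in\sW_a$, the left adjoint of $P_{a+w}$ sends $M$ to a shift of $\gr_a\Gamma_+M$, whose underlying complex of $R$-modules is $(\Gamma_+M)_a$. This is bounded and coherent, and vanishes exactly when $M\in\sW_{a-1}$. The unit of the adjunction gives the decomposition.

(iv) Argue in the same way with the right adjoint $\gr_{m-1}[-1]$.
\end{proof}

\section{Reduction to the Affine Case}
\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) is Proposition \ref{prop-semiorth}. Condition \eqref{star} and membership in $\sR_w$ are smooth-local on $X$, by flat base change. So Lemma \ref{lem-koszul} gives the sufficiency in (ii), and also the last sentence of (ii).

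Conversely, assume \eqref{star} and $\sR_w=0$. Let $U$ be an affine scheme smooth over $X$, with blowup $\tilde U$ and projection $g\colon\tilde U\to\X$. Let $g_*$ be the right adjoint of $g^*$ on $\Dqc$, which exists for any morphism of algebraic stacks \cite[\S1]{HR}. Let $F$ lie in the category $\sR_w$ of $\tilde U$. For $N\in\Dqc(X)$ and $0\leq m<w$, adjunction gives
\[\RHom(\pi^*N(-m),g_*F)=\RHom(N|_U,(\pi_U)_*(F(m)))=0.\]
So $g_*F\in\sR_w=0$. Then $R\Gamma(\tilde U,F(m))=\RHom(\cO(-m),g_*F)=0$ for all $m$, and $F=0$. Proposition \ref{prop-converse} thus applies over every such $U$. It shows that the ideals $J_m=H^0(\pi_*\cO(m))$ form a Koszul-regular centre of total weight $w$ equivalent to $I_\bullet$.

We turn to (iii). If $w=1$, then $\pi$ is an isomorphism. If $w\ge2$, then $I_1=J_1$ by \eqref{star}, so we may replace $I_\bullet$ by $J_\bullet$. By Lemmas \ref{lem-koszul} and \ref{lem-pc}, the functors $\pi^*,\pi_*,p^*,p_*$ preserve each of the three classes of complexes, as do $j_*$ and $j^!$. Hence so do all $\Phi_r$ and $\Psi_r$. The decomposition of an object is built from cones of the counits $\Phi_r\Psi_r\to\mathrm{id}$, so it stays within each class.
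\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ordinary}]
Sufficiency is a case of Theorem \ref{thm-main}. For necessity, let $J_\bullet$ be as above. If $w=1$, then locally a power of $I$ is invertible, so $I$ is invertible. If $w\ge2$, then $I=J_1$ is locally generated by a Koszul-regular sequence $(f_\ell)$ with $J_\bullet=\sum(f_\ell,d_\ell)$. Lemma \ref{lem-koszul}, applied to $I^\bullet=\sum(f_\ell,1)$, gives $J_m=I^m$ for all $m$. So every $d_\ell$ is $1$, and the sequence has length $w$.
\end{proof}

\begin{remark}
Let $X$ be a quasi-compact and quasi-separated scheme. Then the necessity statements also hold if the decomposition is assumed only for $\Perf$, or only for $\Db$ when $X$ is noetherian. Indeed, perfect complexes generate $\Dqc$ of $X$, $Z$ and $\X$. So the units are isomorphisms on $\cO_X$ and $\cO_Z$, and $\Psi_{r'}\Phi_r\cO_Z=0$ for $r<r'$. By the proof of Proposition \ref{prop-semiorth}, this gives \eqref{star}. Finally $\sR_w$ is right orthogonal to $\Perf(\X)$, hence is zero.
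\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-gor}]
The functors $\gr_m,\Gamma_+,P_m,S_m$ are defined over any $X$ by pullback, pushforward and twisting, and they commute with flat base change. So $\D^b_{\geq m}$ and $\sW_a$ are local categories. By Lemma \ref{lem-descent}, the $P_m$ are fully faithful and Lemma \ref{lem-windows} holds over $X$.

Since $X$ is quasi-compact, $\Db(\fX)$ is the union of the $\D^b_{\ge m}$, and $\D^b_{\ge0}$ is the union of the $\sW_a$. Let $\mathsf P_{\le0}$ and $\mathsf P_{>0}$ be generated by the images of the $P_m$ with $m\le0$ and $m>0$ respectively. Lemma \ref{lem-windows}(iii) and (iv) give
\begin{equation}\label{eq-three}
\Db(\fX)=\langle\mathsf P_{>0},\sW_{-w},\mathsf P_{\le0}\rangle.
\end{equation}
Hence $\sW_{-w}\to\sN$ is an equivalence. Lemma \ref{lem-windows}(iii) and (ii) also give
\begin{align*}
\sW_{-1}&=\langle\im P_{w-1},\dots,\im P_1,\sW_{-w}\rangle&&\text{if }w\ge1,\\
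\sW_{-w}&=\langle\sW_{-1},\im S_0,\dots,\im S_{-w}\rangle&&\text{if }w\le1.
\end{align*}
As $\sW_{-1}\simeq\Db(\X)$ and $u^*P_m=\Phi_{-m}$ for $m\geq1$, this proves (i) and (ii).

For (iii), let $v\colon X\to\fX$ be the open immersion $s\ne0$. For $M,M'\in\Db(\fX)$, the complex $v_*v^*M'$ is the homotopy colimit of the $M'(-n)$ along $s$. These are uniformly bounded, and $M$ is coherent on a noetherian stack, so
\[\Hom(v^*M,v^*M')=\varinjlim_n\Hom(M,M'(-n)).\]
The maps $s^n$ become invertible in $\Db(\fX)/\ker v^*$. The formula therefore shows that the induced functor from this quotient to $\Db(X)$ is full and faithful. It is essentially surjective, because coherent sheaves on $X$ extend to $\fX$. The cohomology sheaves of an object of $\ker v^*$ are killed by a power of $s$, so $\ker v^*$ is generated by $\iota_*\Db(\fC)$. It contains the images of all the $P_m$, and (iii) follows.

For (iv), Lemma \ref{lem-adjoints} shows that $\gr_m\Gamma_+A=(\Gamma_+G)_m=0$ for $m>-w$. Since $(\Gamma_+A)_m=0$ for $m\gg0$, we get $(\Gamma_+A)_m=0$ for all $m>-w$. This implies \eqref{star}. It also implies $q^*\Perf(X)\subseteq\sW_{-w}$, where $q\colon\fX\to X$ is the projection.

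The twists of pullbacks of perfect complexes on $X$ are compact generators of $\Dqc(\fX)$ and of $\Dqc(\X)$. On both stacks the compact objects are the perfect ones. The $\Phi_r$ preserve perfect complexes. So by Lemma \ref{lem-neeman}, $\sR_w$ is compactly generated, and $\sR_w^c$ is the idempotent completion of
\[\mathsf Q=\Perf(\X)/\thick\bigl(\Phi_{1-w}\Perf(Z),\dots,\Phi_{-1}\Perf(Z),\pi^*\Perf(X)\bigr).\]
Let $\D'\subseteq\Db(\fX)$ consist of the objects which are perfect on $\X$. As $Z$ is regular, $\Db(Z)=\Perf(Z)$, and every $P_mN$ is perfect. So the decomposition in (i) restricts to $\Perf(\X)$, and \eqref{eq-three} restricts to $\D'$. It follows that
\[\mathsf Q\simeq(\sW_{-w}\cap\D')/\thick(q^*\Perf(X))\simeq\D'/\thick(\mathsf P_{>0},\mathsf P_{\leq0},q^*\Perf(X)).\]
For $F\in\Perf(X)$, the cone of $s\colon q^*F(1-m)\to q^*F(-m)$ is $P_mi^*F$. So the last thick subcategory contains every $q^*F(m)$, and it equals $\Perf(\fX)$ by Lemma \ref{lem-neeman}. Thus $\mathsf Q\simeq\D'/\Perf(\fX)$, which is the kernel of $\Dsg(\fX)\to\Dsg(\X)$.
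\end{proof}

\end{document}
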